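\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ICL}{ICL}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Isoperimetric rigidity and constant curvature]
{Isoperimetric rigidity\\ and spaces of constant curvature}
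\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equality case of an isoperimetric comparison condition on an infinitesimally Hilbertian metric measure space, with no bound on curvature. Assuming the Sobolev-to-Lipschitz property and a spectral condition on the comparison profile, we prove that the extremal $1$-Lipschitz function is unique up to sign unless the profile is spherical, Gaussian, or hyperbolic. If it is not unique, then the space is a round sphere or admits a submetry onto a weighted space of constant curvature. We also obtain a converse of L\'evy's isoperimetric inequality, and Colding's maximal radius theorem with the Ricci curvature bound replaced by the L\'evy-Gromov inequality. An $\ell^1$-product of two spheres shows that all three results fail for non-Hilbertian spaces.
\end{abstract}

\keywords{isoperimetric inequality, metric measure space, observable variance, rigidity, sphere theorem}

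\maketitle

\section{Introduction}

The isometric rigidity theorems of Obata and Cheng rest on a lower bound of Ricci curvature. Nakajima and Shioya \cite{NS} studied what remains when the curvature bound is dropped and only an isoperimetric comparison is kept. They showed that a $1$-Lipschitz function realizing equality gives a foliation by minimal geodesics. A single such function does not determine the metric, as their warped product examples show. In this paper, we show that a second extremal function is enough to recover constant curvature. It forces the profile, which was almost arbitrary, to be one of the models of the curvature-dimension condition, and it produces a submetry onto a model space.

By an \emph{mm-space} $X$ we mean a complete separable metric space $(X,d_X)$ with a fully supported Borel probability measure $\mu_X$. We write $d_p:=d_X(p,\cdot)$, $B_r(A):=\{d_X(\cdot,A)\le r\}$, and $U_r(A):=\{d_X(\cdot,A)<r\}$. Let $\cW$ be the set of atomless Borel probability measures on $\R$ with connected support. For $\nu\in\cW$, we denote by $J=(a,b)$ the interior of the support, by $V$ the cumulative distribution function, and by $\theta:=V'$ the density of the absolutely continuous part.

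\begin{defn}[Isoperimetric comparison and extremal function]
Following \cite{NS}, we say that $X$ satisfies $\ICL(\nu)$ for $\nu\in\cW$ if
\[
\mu_X(A)\ge V(t)\ \Longrightarrow\ \mu_X(B_r(A))\ge V(t+r)
\]
for all Borel sets $A\subset X$, $t\in J$, and $r\ge0$. In this case, a $1$-Lipschitz function $u:X\to\R$ is called \emph{extremal} if $u_*\mu_X=\nu$. The set of extremal functions is denoted by $\Ext(X)$.
\end{defn}

For an essentially connected geodesic space and an absolutely continuous $\nu$, the condition $\ICL(\nu)$ is equivalent to the comparison $\IC(\nu)$ of isoperimetric profiles \cite[Theorem 3.4]{NS}. If $\nu$ also has finite variance, then an extremal function exists exactly when the observable variance of $X$ is maximal \cite[Theorem 1.2 and Lemma 5.1]{NS}. The existence of an extremal function makes $\nu$ symmetric (Lemma \ref{lem:ext}), and we then take its median to be zero.

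\begin{defn}[Admissible measure]
We call $\nu\in\cW$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $\theta$ is essentially bounded away from zero on each compact subinterval of $J$;
\item[(A2)] the infimum
\[
\lambda(\nu):=\inf_g\frac{\cE_\nu(g)}{\Var_\nu(g)},\qquad \cE_\nu(g):=\int_J (g')^2\theta\,dt,
\]
over nonconstant locally absolutely continuous $g\in L^2(\nu)$ is attained.
\end{enumerate}
\end{defn}

Given (A1), it suffices that $\theta/\min\{V,1-V\}$ diverge at both ends of $J$ (Lemma \ref{lem:adm}). If $X$ is a closed connected Riemannian manifold with a smooth positive density and has an extremal function, then $\nu$ is automatically admissible.

The models depend on a parameter $N$. We define $\kappa$, $\sn_\kappa$, and a probability measure $\nu_N$, up to normalization, by the following table, and we put $\cs_\kappa:=\sn_\kappa'$.
\[
\begin{array}{c|c|c|l}
N&\kappa&\sn_\kappa t& \nu_N\\ \hline
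1\le N<\infty&1&\sin t&\cos^{N-1}t\,dt\ \text{ on }[-\pi/2,\pi/2]\\
N=\infty&0&t&e^{-t^2/2}\,dt\ \text{ on }\R\\
N<-1&-1&\sinh t&\cosh^{N-1}t\,dt\ \text{ on }\R
\end{array}
\]
For $1\le N<\infty$, the condition $\ICL(\nu_N)$ is the L\'evy-Gromov inequality. Let $Y^k_\infty$ be $\R^k$ with the standard Gaussian measure. For $\kappa=\pm1$, let $Y^k_N$ be the hemisphere or the hyperbolic space
\[
\{\,(y,h)\in\R^k\times[0,\infty)\mid h^2+\kappa|y|^2=1\,\}
\]
with the metric $|dy|^2+\kappa\,dh^2$ and the probability measure proportional to $h^{N-k}\vol$, where $k<N+1$ if $\kappa=1$. We identify a point of $Y^k_N$ with its coordinate $y$. A map $F$ is a \emph{submetry} if $F(U_r(x))=U_r(F(x))$ for all $x$ and $r>0$.

Our main result is the following. Its two analytic assumptions are recalled in \S\ref{sec:prelim}. They hold on every complete connected Riemannian manifold with a smooth positive density.

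\begin{thm}\label{thm:main}
Let $X$ be an infinitesimally Hilbertian mm-space with the Sobolev-to-Lipschitz property. Assume that $X$ satisfies $\ICL(\nu)$ for an admissible measure $\nu$ and has an extremal function $u$. Then, after rescaling $d_X$ and $\nu$ by a common factor, one of the following holds.
\begin{enumerate}
\item $\Ext(X)=\{u,-u\}$.
\item $\nu=\nu_N$ for some $N$, and there are an integer $k\ge2$ and a measure-preserving submetry $F:X\to Y^k_N$ such that
\[
\Ext(X)=\{\,\sn_\kappa^{-1}\langle e,F\rangle\mid e\in S^{k-1}\,\}.
\]
If $\kappa=1$, then $k\le N$.
\item $\nu=\nu_N$ for a positive integer $N$, and $X$ is the unit sphere $S^N$ with its normalized volume.
\end{enumerate}
\end{thm}

We call $k$ the \emph{rank} of $X$, setting $k:=1$ in case (1) and $k:=N+1$ in case (3). Every model in (2) occurs. Indeed, $Y^k_N$ has $N$-Ricci curvature $\kappa(N-1)$, or $1$ if $N=\infty$, so that it satisfies $\ICL(\nu_N)$ by the comparison theorems in \cite{Mi1,Mi2}. We do not claim that $X$ splits in case (2).

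A point $p\in X$ is called a \emph{pole} if $d_X(p,q)=\pi$ for some $q\in X$.

\begin{cor}\label{cor:poles}
Let $X$ be an infinitesimally Hilbertian mm-space with the Sobolev-to-Lipschitz property that satisfies $\ICL(\nu_N)$, $1\le N<\infty$. Then the set of poles is empty or isometric to a unit sphere $S^{k-1}$. If $k>N$, then $N$ is an integer and $X=S^N$.
\end{cor}

\begin{cor}\label{cor:mfd}
Let $X$ be a complete connected Riemannian manifold of dimension $n\ge2$ with a smooth positive probability density, satisfying $\ICL(\nu)$ for an admissible $\nu$. If $X$ has an extremal function and its rank is at least $n$, then $X$ is, up to scale, the round sphere $S^n$, the Gaussian space $Y^n_\infty$, or a weighted hyperbolic space $Y^n_N$ with $N<-1$.
\end{cor}

Under a lower Ricci curvature bound, the three kinds of models appear in the rigidity theorems for the spectral gap of Ketterer \cite{Kt}, of Cheng-Zhou \cite{CZ} and Gigli-Ketterer-Kuwada-Ohta \cite{GKKO}, and of Mai \cite{Mai}. There the model is prescribed by the hypothesis, and the proofs use Bochner's inequality. The closest curvature-free result we know is that of Bobkov-Houdr\'e \cite{BH} (see also \cite{KPS}): if the coordinate half-planes are isoperimetric for a product measure $\nu\otimes\nu$, then $\nu$ is Gaussian. In Theorem \ref{thm:main} no relation between the two extremal functions is assumed.

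Our second theorem is a converse of L\'evy's isoperimetric inequality. It needs neither admissibility nor the Sobolev-to-Lipschitz property.

\begin{thm}\label{thm:Levy}
Let $X$ be an infinitesimally Hilbertian geodesic mm-space with more than one point. Assume that, for every $p\in X$ and every Borel set $A$ with $0<\mu_X(A)<1$, there is a closed ball $B$ centered at $p$ such that
\[
\mu_X(B)=\mu_X(A)\quad\text{and}\quad\mu_X(B_r(B))\le\mu_X(B_r(A))\ \text{ for all }r>0.
\]
Then $X$ is a round sphere with its normalized volume.
\end{thm}

Nakajima \cite{N1} obtained such a characterization among compact homogeneous Riemannian manifolds from the solution of Blaschke's conjecture for spheres, and his argument identifies the metric of any smooth Riemannian $X$ in Theorem \ref{thm:Levy}. Here $X$ is not assumed to be a manifold, or even finite-dimensional.

Colding \cite{Co} proved that an $n$-manifold with $\mathrm{Ric}\ge n-1$ is Gromov-Hausdorff close to $S^n$ if its radius $\rad X:=\inf_p\sup_q d_X(p,q)$ is close to $\pi$. For RCD spaces, see Honda-Mondello \cite{HM}, and Erbar-Sturm \cite{ES} for the rigidity of the mean distance. We show that the L\'evy-Gromov inequality alone suffices.

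\begin{thm}\label{thm:radius}
For any $N_0\ge1$ and $\ep>0$ there is $\delta>0$ with the following property. Let $X$ be an infinitesimally Hilbertian mm-space satisfying $\ICL(\nu_N)$ with $1\le N\le N_0$. Assume that $\rad X\ge\pi-\delta$, or more generally that
\[
\int_X\int_X d_X\,d\mu_X\,d\mu_X\ge\frac\pi2-\delta.
\]
Then there is an integer $n$ with $|N-n|<\ep$ such that the Gromov-Hausdorff-Prokhorov distance between $X$ and $S^n$ is less than $\ep$.
\end{thm}

The proof is by compactness and gives no explicit $\delta$. Its last step, an embedding by eigenfunctions, is a device used by Szab\'o \cite{Sz} for harmonic manifolds and by Carron-Tewodrose \cite{CT} for spaces with a spherical heat kernel.

The Hilbertian assumption cannot be removed from any of the three theorems, even for the spherical profile.

\begin{thm}\label{thm:example}
For $m\ge1$, let $X:=S^m(1/2)\times S^{m+1}(1/2)$ be the product of two spheres of radius $1/2$, with the sum of the distances and the product measure. Then $X$ satisfies $\ICL(\nu_{2m+1})$, and $\pi/2-d_p$ is extremal for every $p\in X$.
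\end{thm}

In particular, the distributions of $1$-Lipschitz functions on this space are the same as those on $S^{2m+1}$. In \S\ref{ssec:star} we show that (A2) cannot be removed from Theorem \ref{thm:main} either.

\bigskip\noindent
{\bf Idea of proof of Theorem \ref{thm:main}.}
Let $\varphi$ be the minimizer in (A2). By a P\'olya-Szeg\H{o} inequality, $u\mapsto\varphi\circ u$ maps $\Ext(X)$ onto a sphere in the first eigenspace of $X$, and every $f$ in this sphere satisfies $|Df|^2=\psi(f)$ for one fixed function $\psi$. Two orthogonal eigenfunctions $f$ and $h$ can be rotated, much as the coordinates are in the classical characterizations of Gaussian measures. Then $\psi(f\cos\alpha+h\sin\alpha)$ is a quadratic form in $(\cos\alpha,\sin\alpha)$, so that $\psi(s)=1-\kappa s^2$ after normalization. This determines $\nu$. For a suitable basis of the eigenspace, polarization gives
\[
\langle\nabla f_i,\nabla f_j\rangle=\delta_{ij}-\kappa f_if_j,
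\]
and the right-hand side is the inverse metric tensor of $Y^k_N$.

\section{Preliminaries}\label{sec:prelim}

Let $W^{1,2}(X)$ be the domain of the Cheeger energy, $|Df|$ the minimal weak upper gradient, and $\lip f$ the local slope. We use the following facts from \cite[\S4]{AGS1}.
\begin{enumerate}
\item[(S1)] The energy $\int|Df|^2d\mu_X$ is lower semicontinuous on $L^2(\mu_X)$, and $|Df|\le\lip f$ for bounded Lipschitz $f$.
\item[(S2)] For $f\in W^{1,2}(X)$ there are bounded Lipschitz functions $f_i$ with $f_i\to f$ and $\lip f_i\to|Df|$ in $L^2(\mu_X)$.
\item[(S3)] $|Df|=0$ a.e.\ on the preimage of any Lebesgue null set, and $|D(\Xi\circ f)|\le|\Xi'(f)|\,|Df|$ a.e.\ for Lipschitz $\Xi:\R\to\R$.
\end{enumerate}

\begin{defn}
$X$ is \emph{infinitesimally Hilbertian} if the Cheeger energy is a quadratic form. It has the \emph{Sobolev-to-Lipschitz property} if every $f\in W^{1,2}(X)$ with $|Df|\le1$ a.e.\ has a $1$-Lipschitz representative.
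\end{defn}

In the Hilbertian case, the energy is a strongly local Dirichlet form with a symmetric bilinear carr\'e du champ $\Gamma$ such that $\Gamma(f,f)=|Df|^2$ \cite[\S4.3]{AGS2}. For a $C^1$ function $G$ on $\R^k$ with bounded gradient, one has the chain rule \cite[\S I.6]{BoH}
\[
\Gamma(G(f_1,\dots,f_k),h)=\sum_i\partial_iG(f_1,\dots,f_k)\,\Gamma(f_i,h).
\]

\begin{defn}[Rearrangement]
For $\nu\in\cW$ and a Borel function $f:X\to\R$, we set
\[
f^\sharp(t):=\inf\{\,s\mid\mu_X(f\le s)\ge V(t)\,\},\qquad t\in J.
\]
\end{defn}

The function $f^\sharp$ is nondecreasing, $f^\sharp_*\nu=f_*\mu_X$, and $f^\sharp(t)\le s$ if and only if $\mu_X(f\le s)\ge V(t)$. The map $f\mapsto f^\sharp$ preserves order, commutes with composition by continuous nondecreasing functions, and does not increase $L^2$ distances. The next lemma is essentially in \cite[\S3]{NS}.

\begin{lem}\label{lem:ICL}
$X$ satisfies $\ICL(\nu)$ if and only if $f^\sharp$ is $1$-Lipschitz for every $1$-Lipschitz function $f$.
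\end{lem}

\begin{proof}
Applying $\ICL(\nu)$ to $\{f\le f^\sharp(t)\}$ gives $f^\sharp(t+r)\le f^\sharp(t)+r$. Conversely, let $\mu_X(A)\ge V(t)$ and $f:=d_X(\cdot,A)$. Then $f^\sharp(t)=0$, so that $f^\sharp(t+r)\le r$, which is the required inequality for $t+r\in J$. The case $t+r\ge b$ follows by a limit.
\end{proof}

\begin{lem}\label{lem:ext}
Let $X$ satisfy $\ICL(\nu)$ and let $u$ be extremal. Then $\nu$ is symmetric about its median. If the median is zero, then $-u$ is extremal and
\[
d_X(x,\{u\ge s\})\le\max\{s-u(x),0\}\qquad\text{for $x\in X$ and $s\in J$.}
\]
\end{lem}

\begin{proof}
Let $q:=(V|_J)^{-1}$. Since $(-u)^\sharp(q(v))=-q(1-v)$, Lemma \ref{lem:ICL} gives $q(1-v)-q(1-v')\le q(v')-q(v)$ for $v<v'$. The pair $1-v'<1-v$ gives the opposite inequality. Hence $q(v)+q(1-v)$ is constant, and $\nu$ is symmetric.

Let $A:=\{u\ge s\}$, so that $\mu_X(A)=V(-s)$. The closed set $B_r(A)$ is contained in $\{u\ge s-r\}$ and has measure at least $V(r-s)=\mu_X(u\ge s-r)$. The open set $\{u>s-r\}\setminus B_r(A)$ is therefore null, and so empty. This proves the last claim.
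\end{proof}

\section{Isoperimetric Comparison and Spectral Gap}

In this section we identify the extremal functions with the first eigenfunctions. Let $X$ satisfy $\ICL(\nu)$ for an admissible $\nu$, put $\lambda:=\lambda(\nu)$, and let $\varphi$ be an increasing minimizer of mean zero, as in Lemma \ref{lem:1d} below. We set
\begin{align*}
E&:=\Bigl\{\,f\in W^{1,2}(X)\Bigm|\int f\,d\mu_X=0,\ \int|Df|^2d\mu_X=\lambda\int f^2d\mu_X\,\Bigr\},\\
E_1&:=\{\,f\in E\mid\|f\|_{L^2(\mu_X)}=\|\varphi\|_{L^2(\nu)}\,\}.
\end{align*}

\begin{thm}\label{thm:eigen}
There is a Borel function $\chi\ge0$ with $\chi\circ\varphi=\varphi'$ a.e.\ such that the following hold.
\begin{enumerate}
\item $\lambda\Var_{\mu_X}(f)\le\int|Df|^2d\mu_X$ for all $f\in W^{1,2}(X)$.
\item Every $f\in E_1$ satisfies $f_*\mu_X=\varphi_*\nu$ and $|Df|=\chi(f)$ a.e.
\item $u\mapsto\varphi\circ u$ is an injection from $\Ext(X)$ to $E_1$.
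\item This map is onto if $X$ has the Sobolev-to-Lipschitz property.
\end{enumerate}
\end{thm}

If $X$ is infinitesimally Hilbertian, then by (1) the set $E$ consists of the null vectors of mean zero of a nonnegative quadratic form. It is therefore a linear space.

We begin with the one-dimensional problem.

\begin{lem}\label{lem:1d}
The minimizers in {\rm(A2)} of mean zero are the nonzero multiples of one strictly increasing function $\varphi$. It satisfies
\begin{equation}\label{eq:EL}
\theta\varphi'=P\ \text{ a.e.},\qquad\text{where }P(t):=\lambda\int_t^b\varphi\,d\nu>0.
\end{equation}
Moreover, $\varphi$ is locally Lipschitz and $\varphi^{-1}$ is locally absolutely continuous.
\end{lem}

\begin{proof}
Let $g$ be a minimizer of mean zero. Since $\theta>0$ a.e., we have $\lambda>0$. Let $\tilde g$ be a primitive of $|g'|$. The definition of $\lambda$, applied to the truncations of $\tilde g$, gives
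\[
\iint(\tilde g(s)-\tilde g(t))^2d\nu\,d\nu\le\frac2\lambda\cE_\nu(g)=\iint(g(s)-g(t))^2d\nu\,d\nu.
\]
As $|\tilde g(s)-\tilde g(t)|\ge|g(s)-g(t)|$, these two quantities agree for all $s,t\in J$. Thus $g$ is monotone, say nondecreasing.

Testing the Euler-Lagrange equation with primitives of bounded functions of compact support in $J$, we obtain \eqref{eq:EL} for $g$. The function $P$ is continuous, and it is positive on $J$ because $g$ is nondecreasing, nonconstant, and of mean zero. Hence $g'>0$ a.e., and $g'$ is locally bounded by (A1). This gives the regularity of $g$ and $g^{-1}$.

The minimizers of mean zero, together with $0$, form a linear space. Its nonzero elements are strictly monotone, so that $g\mapsto g(t_1)-g(t_0)$ is injective on it for fixed $t_0<t_1$. Its dimension is therefore one.
\end{proof}

\begin{lem}\label{lem:adm}
\begin{enumerate}
\item Let $\nu\in\cW$ satisfy {\rm(A1)}. Assume that, for every $M>0$, we have $\theta\ge M\min\{V,1-V\}$ a.e.\ outside some compact subinterval of $J$. Then $\nu$ is admissible.
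\item Each $\nu_N$ is admissible, with minimizer $\sn_\kappa$. We have $\lambda(\nu_N)=|N|$ for $N\ne\infty$, and $\lambda(\nu_\infty)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\theta\ge MV$ a.e.\ on $(a,c)$, and let $h\in L^2(\nu)$ be locally absolutely continuous with $h(c)=0$. Then
\[
\int_a^ch^2d\nu\le\int_a^c2|hh'|V\,dt\le\frac2M\Bigl(\int_a^ch^2d\nu\Bigr)^{1/2}\cE_\nu(h)^{1/2},
\]
and the same holds near $b$. A minimizing sequence $g_i$ of mean zero and norm one has, by (A1), a subsequence converging locally uniformly to some $g\in L^2(\nu)$ with $\cE_\nu(g)\le\lambda(\nu)$. We apply the estimate to $h=g_i-g-(g_i-g)(c)$, and let $i\to\infty$ and then $M\to\infty$. This shows that $g_i\to g$ in $L^2(\nu)$, so that $g$ is a minimizer.

(2) The function $\varphi:=\sn_\kappa$ belongs to $L^2(\nu_N)$ and satisfies \eqref{eq:EL} with the stated value of $\lambda$. For $s<t$ we have
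\[
(g(t)-g(s))^2\le(\varphi(t)-\varphi(s))\int_s^t\frac{(g')^2}{\varphi'}\,dr.
\]
Integration over $s<t$ gives $\Var_{\nu_N}(g)\le\int (g')^2P/(\lambda\varphi')\,dr=\cE_{\nu_N}(g)/\lambda$, with equality for $g=\varphi$.
\end{proof}

If $\nu$ is the distribution of a $1$-Lipschitz function on a closed connected weighted $n$-manifold, then the coarea formula gives $\theta\ge c\min\{V,1-V\}^{(n-1)/n}$ a.e.\ for some $c>0$. Hence (1) applies, as stated in the introduction.

Fix a Lebesgue null Borel set $S\subset J$ carrying the singular part of $\nu$. For a nondecreasing locally absolutely continuous function $g$ on $J$, let $J_g$ be the set of $t\in J\setminus S$ at which $g$ has a finite positive derivative. For $t\in J_g$, the value $g(t)$ is taken only at $t$. We may thus define a Borel function $\chi_g$ on $\R$ by $\chi_g(g(t)):=g'(t)$ for $t\in J_g$, and $\chi_g:=0$ off $g(J_g)$. Then $\chi_g\circ g$ equals $g'$ a.e.\ and vanishes on $S$, so that
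\begin{equation}\label{eq:chi}
\int\chi_g(g)^2\,d\nu=\int_J\chi_g(g)\,g'\theta\,dt=\cE_\nu(g).
\end{equation}

The following is a version, with remainder, of the classical P\'olya-Szeg\H{o} argument (cf.\ B\'erard-Meyer \cite{BM}).

\begin{prop}\label{prop:PS}
For $f\in W^{1,2}(X)$, the function $g:=f^\sharp$ is locally absolutely continuous, and
\[
\cE_\nu(g)+\int(|Df|-\chi_g(f))^2\,d\mu_X\le\int|Df|^2d\mu_X.
\]
\end{prop}

\begin{proof}
Assume first that $f$ is bounded and Lipschitz. Then $g$ is Lipschitz by Lemma \ref{lem:ICL}. Put $f_r(x):=\inf_{U_r(x)}f$. Since $U_r(\{f\le s\})\subset\{f_r\le s\}$ and $V$ is continuous, $\ICL(\nu)$ gives $f_r^\sharp(t)\le g(t-r)$ whenever $t,t-r\in J$. We also have $f_r^\sharp\le g$. Therefore
\[
\int\frac{f-f_r}{r}\,d\mu_X=\int\frac{g-f_r^\sharp}{r}\,d\nu\ge\int_{a+r}^b\frac{g(t)-g(t-r)}{r}\,\theta(t)\,dt.
\]
Letting $r\to0$ and using Fatou's lemma on both sides, we get $\int g'\theta\,dt\le\int\lip f\,d\mu_X$. We apply this to $\Xi\circ f$, where $\Xi'=\xi\ge0$ is bounded and continuous, and obtain
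\begin{equation}\label{eq:L1}
\int_J\xi(g)\,g'\theta\,dt\le\int\xi(f)\lip f\,d\mu_X.
\end{equation}
Both sides are integrals of $\xi$ against finite measures, so that \eqref{eq:L1} holds for every Borel $\xi\ge0$. The choice $\xi=\chi_g$, \eqref{eq:chi}, and the Cauchy-Schwarz inequality give $\cE_\nu(g)\le\int(\lip f)^2d\mu_X$.

For general $f$, take $f_i$ as in (S2). Then $g_i:=f_i^\sharp\to g$ in $L^2(\nu)$, and $g_i'$ is bounded in $L^2(\theta\,dt)$. By (A1) and monotonicity, $g$ is locally absolutely continuous and $g_i'\to g'$ weakly in $L^2(\theta\,dt)$. In particular $\cE_\nu(g)<\infty$. Passing to the limit in \eqref{eq:L1}, we obtain the same inequality with $|Df|$ in place of $\lip f$, first for bounded continuous $\xi\ge0$ and then for Borel $\xi\ge0$. With \eqref{eq:chi}, this gives
\[
\int\chi_g(f)|Df|\,d\mu_X\ge\cE_\nu(g)=\int\chi_g(f)^2d\mu_X.
\]
The proposition follows by expanding the square.
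\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eigen}]
Put $\chi:=\chi_\varphi$. Proposition \ref{prop:PS} implies (1). If $f\in E_1$, it also shows that $f^\sharp$ is a minimizer and that the remainder vanishes. Lemma \ref{lem:1d} gives $f^\sharp=\varphi$, which proves (2).

Let $u$ be extremal, and let $u_m$ be its truncations to compact intervals exhausting $J$. Then $\varphi\circ u_m\to\varphi\circ u$ in $L^2(\mu_X)$. Since $J\setminus J_\varphi$ is Lebesgue null, (S3) gives $|D(\varphi\circ u_m)|\le\chi(\varphi\circ u)$ a.e. By (S1) and \eqref{eq:chi}, the energy of $\varphi\circ u$ is at most $\cE_\nu(\varphi)=\lambda\|\varphi\|^2$. Together with (1), this gives $\varphi\circ u\in E_1$. The map is injective because $\varphi$ is injective and $\mu_X$ has full support.

To prove (4), let $f\in E_1$. Let $\Xi_m$ be the primitive of $\min\{(\varphi^{-1})',m\}$, extended by zero off $\varphi(J)$, such that $\Xi_m(0)=\varphi^{-1}(0)$. We have $(\varphi^{-1})'=1/\chi$ a.e.\ on $\varphi(J)$, so that (2) and (S3) give $|D(\Xi_m\circ f)|\le1$ a.e. The $1$-Lipschitz representatives of $\Xi_m\circ f$ converge to $\varphi^{-1}\circ f$ on a set of full measure, which is dense. They therefore converge everywhere to a $1$-Lipschitz function $u$. By (2), $u$ is extremal, and $\varphi\circ u=f$.
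\end{proof}

\section{Rigidity of Isoperimetric Profile}

We keep the notation of the previous section. The next theorem is the central step, and it does not use the Sobolev-to-Lipschitz property.

\begin{thm}\label{thm:profile}
Let $X$ be infinitesimally Hilbertian and satisfy $\ICL(\nu)$ for an admissible $\nu$. If $\dim E\ge2$, then $\nu=\nu_N$ for some $N$, up to translation and scaling. If $\kappa=1$, then $\dim E\le N+1$.
\end{thm}

\begin{proof}
Take $L^2$-orthogonal functions $f,h\in E_1$. For every $\alpha$, the function $f_\alpha:=f\cos\alpha+h\sin\alpha$ belongs to $E_1$ and so has distribution $\varphi_*\nu$. By the Cram\'er-Wold theorem, the distribution of $(f,h)$ is rotationally invariant. It has no atom at the origin, so that it is a mixture of uniform measures on circles. Its marginal $\varphi_*\nu$ is therefore symmetric and absolutely continuous. Hence $\varphi(J)=(-R,R)$ for some $R\in(0,\infty]$. Since $\varphi$ is locally Lipschitz, $\nu$ is absolutely continuous.

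Put $\psi:=\chi^2$. By Theorem \ref{thm:eigen}(2) and Fubini's theorem, at almost every $x\in X$ we have
\[
\psi(f_\alpha)=\Gamma(f,f)\cos^2\alpha+2\Gamma(f,h)\cos\alpha\sin\alpha+\Gamma(h,h)\sin^2\alpha
\]
for a.e.\ $\alpha$. Fix such an $x$ with $\rho:=(f(x)^2+h(x)^2)^{1/2}>0$. After a shift of the angle, there are constants $A,B,C$ such that
\[
\psi(\rho\cos\beta)=A\cos^2\beta+2B\cos\beta\sin\beta+C\sin^2\beta\qquad\text{for a.e.\ }\beta.
\]
Averaging over $\beta$ and $-\beta$ gives $\psi(s)=C+(A-C)s^2/\rho^2$ for a.e.\ $s\in(-\rho,\rho)$. Since $\rho\ge|f(x)|$, we can choose $x$ so that $\rho$ exceeds any given number less than $R$. Thus there are constants $c_0,c_1$ such that
\[
\psi(s)=c_0-c_1s^2\qquad\text{for a.e.\ }s\in(-R,R).
\]
As $\varphi^{-1}$ maps null sets to null sets, we obtain $\varphi'=(c_0-c_1\varphi^2)^{1/2}$ a.e., and hence everywhere on $J$.

We translate $\nu$ so that $\varphi(0)=0$. Then $c_0>0$, since otherwise $|\varphi'|\le|c_1|^{1/2}|\varphi|$ and $\varphi$ would vanish identically. Rescaling $t$ and multiplying $\varphi$ by a constant, we may assume that $c_0=1$ and $c_1=\kappa\in\{1,0,-1\}$. Then $\varphi=\sn_\kappa$ and $J=(-T,T)$, where $T\le\pi/2$ if $\kappa=1$ because $\varphi$ is strictly increasing.

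By \eqref{eq:EL}, we have $P=\theta\cs_\kappa$ and $P'=-\lambda P\sn_\kappa/\cs_\kappa$ a.e. It follows that
\[
\theta=c\,\cs_\kappa^{N-1}\ \text{ with }N:=\kappa\lambda\quad(\kappa=\pm1),\qquad\theta=c\,e^{-\lambda t^2/2}\quad(\kappa=0).
\]
Since $P(t)\to0$ as $t\to T$, we have $T=\pi/2$ if $\kappa=1$, and $T=\infty$ otherwise. For $\kappa=0$, a further rescaling gives $\nu=\nu_\infty$. For $\kappa=-1$, the condition $\varphi\in L^2(\nu)$ gives $N<-1$.

Let $\kappa=1$, let $f_1,\dots,f_k\in E_1$ be orthogonal, and put $F:=(f_1,\dots,f_k)$. For each unit vector $e$, we have $\langle e,F\rangle\in E_1$, and so $|\langle e,F\rangle|\le1$ a.e. Hence
\begin{equation}\label{eq:norm}
|F|\le1\ \text{ a.e.},\qquad\int|F|^2d\mu_X=k\int\sin^2t\,d\nu=\frac{k}{N+1}.
\end{equation}
Thus $k\le N+1$. In particular $N\ge1$, and the proof is complete.
\end{proof}

For the spherical profile, the extremal functions are distance functions. Parts (1) and (2) below are close to \cite[Theorems 1.5 and 4.1]{NS}.

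\begin{lem}\label{lem:poles}
Let $X$ satisfy $\ICL(\nu_N)$ with $1\le N<\infty$.
\begin{enumerate}
\item We have $\mu_X(B_r(p))\ge V(r-\pi/2)$ for all $p\in X$ and $r\ge0$. In particular, $X$ is compact, $\diam X\le\pi$, and $\int d_p\,d\mu_X\le\pi/2$. The last inequality is an equality if and only if $\pi/2-d_p$ is extremal.
\item $\Ext(X)=\{\,\pi/2-d_p\mid p\text{ is a pole}\,\}$.
\item If $X$ is infinitesimally Hilbertian and every point is a pole, then $N$ is an integer and $X=S^N$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $\ICL(\nu_N)$ to $B_\ep(p)$ with $t$ close to $-\pi/2$, and let $\ep\to0$. The uniform lower bound on the measures of balls gives compactness. The other claims follow from the resulting comparison of distribution functions.

If $d_X(p,q)=\pi$, then $d_p+d_q\ge\pi$, so that equality holds in (1). Conversely, an extremal function $u$ attains its maximum $\pi/2$ at some point $p$. We have $u\ge\pi/2-d_p$, while the mean of $u$ is zero and that of $\pi/2-d_p$ is nonnegative. Hence $u=\pi/2-d_p$. Since $\min u=-\pi/2$, the point $p$ is a pole. This proves (2).

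We prove (3), taking $\varphi=\sin$. By (2), all the functions $\cos d_p$ belong to $E_1$. Their span has a finite dimension $k$ by Theorem \ref{thm:profile}. Choose an orthogonal basis $f_1,\dots,f_k\in E_1$ of this span. The map $F:=(f_1,\dots,f_k)$ is continuous, and $|F|\le1$ everywhere by \eqref{eq:norm}. For each $p$ we have $\cos d_p=\langle e_p,F\rangle$ with $|e_p|=1$. Evaluating at $p$ gives $F(p)=e_p$, and therefore
\[
\cos d_X(p,x)=\langle F(p),F(x)\rangle.
\]
Thus $F$ is an isometric embedding into $S^{k-1}$, and $k=N+1$ by \eqref{eq:norm}. All one-dimensional marginals of $F_*\mu_X$ coincide, so that $F_*\mu_X$ is the uniform measure. Since $X$ is compact, $F$ is onto.
\end{proof}

\section{Proof of Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:eigen}, $\Ext(X)$ is in bijection with $E_1$. We first show that $k:=\dim E$ is finite. Extremal functions are $1$-Lipschitz and have a common distribution, so that their values at a fixed point are bounded. Any sequence $u_i$ of them therefore has a subsequence converging pointwise to an extremal function $u_\infty$. Along it, $\varphi\circ u_i\to\varphi\circ u_\infty$ a.e.\ with constant $L^2$ norm, and hence in $L^2$. Thus $E_1$ is compact and $k<\infty$.

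If $k=1$, then (1) holds. Let $k\ge2$. By Theorem \ref{thm:profile}, we may assume that $\nu=\nu_N$ and $\varphi=\sn_\kappa$. Choose an orthogonal basis $f_1,\dots,f_k\in E_1$ of $E$, represented by continuous functions, and put $F:=(f_1,\dots,f_k)$. The extremal functions are exactly
\[
u_e:=\sn_\kappa^{-1}\langle e,F\rangle,\qquad e\in S^{k-1}.
\]
If $\kappa=1$ and $k=N+1$, then $|F|=1$ everywhere by \eqref{eq:norm}. In this case $u_{F(x)}(x)=\pi/2$ for every $x$, so that every point is a pole, and (3) holds by Lemma \ref{lem:poles}. We assume from now on that $k<N+1$ if $\kappa=1$, and we regard $F$ as a map to $Y:=Y^k_N$.

\smallskip
\emph{The map $F$ preserves the measure.} For $\kappa=\pm1$, the density of $\mu_Y$ in the coordinate $y$ is proportional to $(1-\kappa|y|^2)^{(N-k-1)/2}$. Each one-dimensional marginal then has density proportional to $(1-\kappa s^2)^{(N-2)/2}$, and so equals $(\sn_\kappa)_*\nu_N$. The last assertion is also true for $\kappa=0$. Since $F_*\mu_X$ has the same marginals, $F_*\mu_X=\mu_Y$.

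\smallskip
\emph{The map $F$ is $1$-Lipschitz.} Theorem \ref{thm:eigen}(2) gives $|D\langle e,F\rangle|^2=1-\kappa\langle e,F\rangle^2$ a.e.\ for unit vectors $e$. By polarization,
\begin{equation}\label{eq:Gram}
\Gamma(f_i,f_j)=\delta_{ij}-\kappa f_if_j=g^{ij}(F)\quad\text{a.e.},
\end{equation}
where $g^{ij}(y)=\delta_{ij}-\kappa y_iy_j$ is the inverse metric tensor of $Y$. To stay away from the boundary of the hemisphere, we use $\rho F$ with $0<\rho<1$. It satisfies $(\Gamma(\rho f_i,\rho f_j))\le(g^{ij}(\rho F))$ as matrices.

Fix $x_0\in X$ and put $G(y):=\zeta(d_Y(\rho F(x_0),y))$, where $\zeta$ is smooth, $|\zeta'|\le1$, and $\zeta'$ has compact support in $(0,\infty)$. Near the range of $\rho F$, the function $G$ agrees with a smooth function on $\R^k$ with bounded gradient. The chain rule gives $|D(G(\rho F))|\le1$ a.e. Since $G(\rho F)$ is continuous, the Sobolev-to-Lipschitz property shows that it is $1$-Lipschitz. Letting $\zeta$ tend to the identity and then $\rho\to1$, we obtain $d_Y(F(x_0),F(x))\le d_X(x_0,x)$.

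\smallskip
\emph{The map $F$ is a submetry.} We claim that, for any $x\in X$, $y'\in Y$, and $\ep>0$, there is $x'\in X$ with
\begin{equation}\label{eq:lift}
d_X(x,x')\le d_Y(F(x),y')+\ep,\qquad d_Y(F(x'),y')\le\ep.
\end{equation}
Put $y:=F(x)$ and $t:=d_Y(y,y')$. We may assume that $t>0$. The function $v_e:=\sn_\kappa^{-1}\langle e,\cdot\rangle$ on $Y$ is the signed distance from a totally geodesic hypersurface, and $u_e=v_e\circ F$.

Suppose that $\kappa|y|^2<1$. As $e$ runs over $S^{k-1}$, the vector $\nabla v_e(y)$ runs over all unit vectors at $y$. Choose $e$ so that it points toward $y'$. The gradient lines of $v_e$ are geodesics, which for $\kappa=1$ end at the boundary point $e$, where they leave $Y$. Hence $y'$ is the unique point $z\in Y$ with
\[
d_Y(y,z)\le t\quad\text{and}\quad v_e(z)\ge v_e(y)+t.
\]
By Lemma \ref{lem:ext}, there are $x_i\in X$ with $\limsup d_X(x,x_i)\le t$ and $\liminf u_e(x_i)\ge u_e(x)+t$. Since $F$ is $1$-Lipschitz and $Y$ is proper, $F(x_i)\to y'$. This proves \eqref{eq:lift} in this case.

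Suppose that $\kappa=1$ and $|y|=1$. Then $u_y(x)=\pi/2$, so that $u_y=\pi/2-d_x$ by Lemma \ref{lem:poles}(2). This means that $d_X(x,\cdot)=d_Y(y,F(\cdot))$. Since $F_*\mu_X=\mu_Y$, the image of $F$ is dense, and \eqref{eq:lift} follows.

We now apply \eqref{eq:lift} repeatedly, starting from $x$, with the same $y'$ and with errors $\ep,\ep/2,\ep/4,\dots$. The resulting sequence is Cauchy, and its limit $x'$ satisfies $F(x')=y'$ and $d_X(x,x')\le t+4\ep$. Thus $F$ is a submetry.

\smallskip
Finally, let $\kappa=1$ and take $x$ with $|F(x)|<1$. For small $r$, Lemma \ref{lem:poles}(1) gives
\[
c\,r^N\le\mu_X(B_r(x))\le\mu_Y(B_r(F(x)))\le C\,r^k
\]
with positive constants $c$ and $C$. Hence $k\le N$, and (2) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poles}]
Assume that there is a pole, and take $F$ and $u_e$ as above, allowing $k=1$. By Lemma \ref{lem:poles}(2), the poles are the points $p_e$, $e\in S^{k-1}$, with $\langle e,F\rangle=\cos d_{p_e}$. Since $|F|\le1$, we have $F(p_e)=e$, and so $\cos d_X(p_e,p_{e'})=\langle e,e'\rangle$. If $k>N$, then only case (3) of Theorem \ref{thm:main} is possible.
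\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mfd}]
We need only consider case (2) of Theorem \ref{thm:main}. The functions $f_i$ are eigenfunctions of the weighted Laplacian, and hence smooth. By \eqref{eq:Gram}, their gradients are linearly independent on the dense open set $\Omega:=\{\kappa|F|^2<1\}$. Thus $k=n$, and $F$ is a local isometry on $\Omega$.

If $\kappa\le0$, then $\Omega=X$. Since $X$ is complete and $Y^n_N$ is simply connected, $F$ is a measure-preserving isometry. If $\kappa=1$, then $X$ has constant curvature one and diameter $\pi$, so that it is isometric to $S^n$. Every point is then a pole, which contradicts Corollary \ref{cor:poles} with $k=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Levy}]
Applying the assumption to $A=B_\ep(q)$ and letting $\ep\to0$, we get $\mu_X(B_r(p))\le\mu_X(B_r(q))$ for all $p,q\in X$ and $r>0$. Hence $\nu:=(d_p)_*\mu_X$ does not depend on $p$. It follows that $X$ is compact, that $\mu_X$ has no atom, and that $\supp\nu=[0,D]$ with $D:=\diam X$. The measure $\mu_X$ takes every value in $(0,1)$, and by the assumption so does $V$. Thus $\nu\in\cW$. Since $B_r(B_s(p))=B_{s+r}(p)$ in a geodesic space, $X$ satisfies $\ICL(\nu)$. Every $d_p$ is extremal, and $\nu$ is symmetric by Lemma \ref{lem:ext}.

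We show that $\nu$ is admissible. Let $0<t<D/2$ and $\ell:=\min\{3t,D\}$. Divide a minimal geodesic of length $\ell$ into $m$ equal parts by points $p_0,\dots,p_m$. The balls $B_t(p_0)$ and $B_t(p_m)$ are disjoint, so that
\[
V(t)\le\sum_{i=1}^m\mu_X\bigl(B_t(p_{i-1})\setminus B_t(p_i)\bigr)\le m\bigl(V(t+\ell/m)-V(t)\bigr).
\]
Letting $m\to\infty$, we get $\theta(t)\ge V(t)/(3t)$ for a.e.\ $t\in(0,D/2)$. By symmetry and Lemma \ref{lem:adm}(1), $\nu$ is admissible.

The distinct extremal functions $d_p$, $p\in X$, give infinitely many elements of $E_1$, so that $\dim E\ge2$. Since $\nu$ has compact support, Theorem \ref{thm:profile} shows that $\nu=\nu_N$ with $1\le N<\infty$, after translation and scaling. Every point is then a pole, and Lemma \ref{lem:poles}(3) completes the proof.
\end{proof}

\section{Almost Maximal Radius}

A limit of infinitesimally Hilbertian spaces need not be infinitesimally Hilbertian, so that Theorem \ref{thm:radius} does not follow from Lemma \ref{lem:poles}(3) by compactness. We pass to the limit in an identity that involves no derivatives.

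\begin{proof}[Proof of Theorem \ref{thm:radius}]
If $d_X(p,q)\ge\pi-\delta$, then Lemma \ref{lem:poles}(1) gives
\[
\int d_p\,d\mu_X\ge\pi-\delta-\int d_q\,d\mu_X\ge\frac\pi2-\delta.
\]
Thus the assumption on the radius implies that on the mean distance.

Let $X_i$ satisfy the assumptions with $N_i\to N\in[1,N_0]$ and $\delta_i\to0$. It suffices to show that $N$ is an integer and that a subsequence converges to $S^N$. By Lemma \ref{lem:poles}(1) and Gromov's compactness theorem, we may assume that the $X_i$ lie in a common compact metric space with distance $d$, that $X_i\to X$ in the Hausdorff sense, and that $\mu_i:=\mu_{X_i}\to\mu$ weakly.

The lower bound in Lemma \ref{lem:poles}(1) passes to the limit. Hence $\supp\mu=X$ and $\int d_p\,d\mu\le\pi/2$ for all $p\in X$. This integral is continuous in $p$ and has mean at least $\pi/2$, so that equality holds for every $p$. Therefore $\cos d_p$ has distribution $\omega:=\sin_*\nu_N$ for every $p\in X$. The measure $\omega$ has mean zero and variance $1/(N+1)$.

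We claim that
\begin{equation}\label{eq:repro}
(N+1)\int\cos d_p\,\cos d_q\,d\mu=\cos d(p,q)\qquad\text{for all }p,q\in X.
\end{equation}
Take $p_i,q_i\in X_i$ converging to $p,q$. Put $f_i:=\cos d_{p_i}$ and $g_i:=\cos d_{q_i}$, and let $f:=\cos d_p$ and $g:=\cos d_q$ be their uniform limits. By Theorem \ref{thm:eigen}(1) and Lemma \ref{lem:adm}(2), the bilinear form
\[
Q_i(v,w):=\int\Gamma(v,w)\,d\mu_i-N_i\Cov_{\mu_i}(v,w)
\]
on $W^{1,2}(X_i)$ is nonnegative. We have $|Df_i|^2\le1-f_i^2$ and
\[
Q_i(f_i,f_i)+\int(1-f_i^2-|Df_i|^2)\,d\mu_i=\int(1-f_i^2)\,d\mu_i-N_i\Var_{\mu_i}(f_i)\to0.
\]
Both terms on the left therefore tend to zero, and likewise $Q_i(g_i,g_i)\to0$. By the Cauchy-Schwarz inequality, $Q_i(f_i,w_i)\to0$ and $Q_i(g_i,w_i)\to0$ for any uniformly Lipschitz functions $w_i$.

For a polynomial $G$, the chain rule gives
\[
\Gamma(g_i,G(f_i))=\Gamma(f_i,G'(f_i)g_i)-G''(f_i)\,g_i\,|Df_i|^2.
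\]
We integrate and let $i\to\infty$. Since $f$ and $g$ have mean zero, we obtain
\[
N\int g\,G(f)\,d\mu=\int g\,\bigl(NfG'(f)-(1-f^2)G''(f)\bigr)\,d\mu.
\]
The orthogonal polynomials $G_j$ of $\omega$ are the ultraspherical polynomials, which satisfy $NsG_j'-(1-s^2)G_j''=j(j+N-1)G_j$. Hence $\int g\,G_j(f)\,d\mu=0$ for $j\ne1$. With $c:=(N+1)\int fg\,d\mu$, the function $g-cf$ is thus orthogonal to every polynomial in $f$, and so to $\xi(f)$ for every continuous $\xi$. Taking $\xi\ge0$ supported in smaller and smaller neighborhoods of $1$, we find that $g(p)=cf(p)=c$. This is \eqref{eq:repro}.

By \eqref{eq:repro}, the continuous symmetric kernel $K:=(N+1)\cos d$ defines an orthogonal projection of $L^2(\mu)$. Its rank is $\iint K^2d\mu\,d\mu=N+1$. Hence $N$ is an integer. An orthonormal basis of the range consists of continuous functions and, divided by $\sqrt{N+1}$, gives a map $F:X\to\R^{N+1}$ with $\langle F(p),F(q)\rangle=\cos d(p,q)$. We may thus regard $X$ as a subset of $S^N$.

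Let $\sigma$ be the uniform measure on $S^N$. For $x\in X$, the function $\langle x,\cdot\rangle$ has distribution $\omega$ under both $\mu$ and $\sigma$. The integrals of $\langle x,y\rangle^j$ against $\mu\otimes\mu$, $\mu\otimes\sigma$, and $\sigma\otimes\sigma$ are therefore equal, which means that
\[
\Bigl\|\int x^{\otimes j}\,d(\mu-\sigma)(x)\Bigr\|^2=0\qquad\text{for every }j.
\]
Thus $\mu=\sigma$ and $X=S^N$.
\end{proof}

\section{Examples}

\subsection{A profile whose spectral gap is not attained}\label{ssec:star}
Let $X$ consist of four half-lines glued at their origin $o$, each with the measure $e^{-t}dt/4$. It is infinitesimally Hilbertian and has the Sobolev-to-Lipschitz property. On each half-line, a Lipschitz function satisfies
\[
\int_0^\infty|f-f(o)|\,e^{-t}dt\le\int_0^\infty|f'|\,e^{-t}dt,
\]
so that the Cheeger constant of $X$ is at least one. This is $\IC(\nu)$ for $d\nu=e^{-|t|}dt/2$, and $\ICL(\nu)$ follows from \cite[Theorem 3.4]{NS}. Each of the six functions equal to $t$ on two of the half-lines and to $-t$ on the other two is extremal. Since $\nu$ is not a model measure, Theorem \ref{thm:main} fails without (A2).

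\subsection{A product with the profile of a sphere}
We use the following lemma, which is proved in the appendix. For cubes and tori it goes back to Bollob\'as-Leader (see \cite{BL}) and, in the continuous form, to Nakajima \cite{N2}.

\begin{lem}\label{lem:l1}
Let $X_1$ and $X_2$ satisfy $\ICL(\alpha_1)$ and $\ICL(\alpha_2)$, respectively, where $\alpha_1$ and $\alpha_2$ have log-concave densities. Then $X_1\times X_2$, with the sum of the distances and the product measure, satisfies $\ICL(\alpha_1*\alpha_2)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $\beta_j$ be the image of $\nu_j$ under $t\mapsto t/2$. It is log-concave, and it is the distribution of $\pi/4-d_p$ on $S^j(1/2)$. By L\'evy's inequality and Lemma \ref{lem:l1}, $X$ satisfies $\ICL(\beta_m*\beta_{m+1})$, and every function $\pi/2-d_p$ on $X$ is extremal.

It remains to show that $\beta_m*\beta_{m+1}=\nu_{2m+1}$. In the rest of this proof, $\Gamma$ is Euler's gamma function. By Cauchy's beta integral, the Fourier transform of $\nu_N$ at $\xi$ is proportional to
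\[
\prod_\pm\Gamma\Bigl(\frac{N+1}2\pm\frac\xi2\Bigr)^{-1}.
\]
That of $\beta_m*\beta_{m+1}$ is therefore proportional to
\[
\prod_\pm\Bigl(\Gamma\Bigl(\frac{m+1}2\pm\frac\xi4\Bigr)\,\Gamma\Bigl(\frac{m+2}2\pm\frac\xi4\Bigr)\Bigr)^{-1}.
\]
By the duplication formula $\Gamma(z)\Gamma(z+1/2)=2^{1-2z}\sqrt\pi\,\Gamma(2z)$, this is a constant multiple of $\prod_\pm\Gamma(m+1\pm\xi/2)^{-1}$, as required.
\end{proof}

\section{Appendix: Products with the Sum Metric}

\begin{proof}[Proof of Lemma \ref{lem:l1}]
Let $f$ be a $1$-Lipschitz function on $X_1\times X_2$. We rearrange it in the first variable with respect to $\alpha_1$, and then in the second with respect to $\alpha_2$. Rearrangement preserves order and commutes with adding constants. By Lemma \ref{lem:ICL}, the result therefore extends to a function $g$ on $\R^2$ that is nondecreasing and $1$-Lipschitz in each variable. Its distribution under $\mu:=\alpha_1\otimes\alpha_2$ is that of $f$. We have to show that the increments of the quantile function of $g$ are at most those of $\alpha_1*\alpha_2$.

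This property is preserved under weak limits. We convolve $\alpha_1$ and $\alpha_2$ with a narrow Gaussian, mollify $g$, and replace it by $(1-\ep)g+\ep(x+y)$. We may thus assume that $\alpha_1$ and $\alpha_2$ have smooth positive log-concave densities $p$ and $q$, and that $g$ is smooth with both partial derivatives in $[\ep,1]$. Let $H$ and $W$ be the distribution functions of $g$ and of $x+y$ under $\mu$. It suffices to prove that $H'(s)\ge W'(c)$ whenever $H(s)=W(c)$.

We have $\{g\le s\}=\{y\le G(x)\}$ for a decreasing diffeomorphism $G$ of $\R$. Since $1/\partial_yg\ge\max\{1,|G'|\}$ on the graph of $G$,
\begin{equation}\label{eq:diff}
H'(s)-W'(c)\ge\int_\R p(x)\bigl[\max\{1,|G'(x)|\}\,q(G(x))-q(c-x)\bigr]dx.
\end{equation}
The integrand is nonnegative where $G(x)=c-x$. Let $I$ be a component of the open set $\{G(x)\ne c-x\}$. Denote by $\ep_I=\pm1$ the sign of $G(x)-(c-x)$ on $I$, by $R_I$ the region between the two graphs over $I$, and by $\Delta_I$ the integral over $I$ in \eqref{eq:diff}. The map $G$ sends $I$ onto $c-I$, and $R_I\subset I\times(c-I)$.

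Let $a_I$ and $b_I$ be the $\mu$-averages over $R_I$ of $p'(x)/p(x)$ and $q'(y)/q(y)$. Replacing the maximum in \eqref{eq:diff} by $|G'|$ and by $1$, respectively, we obtain
\begin{align*}
\Delta_I&\ge\int_{c-I}q(y)\bigl[p(G^{-1}(y))-p(c-y)\bigr]dy=\ep_I\,a_I\,\mu(R_I),\\
\Delta_I&\ge\int_Ip(x)\bigl[q(G(x))-q(c-x)\bigr]dx=\ep_I\,b_I\,\mu(R_I).
\end{align*}
Since $\sum_I\ep_I\mu(R_I)=H(s)-W(c)=0$, either there is no component, in which case we are done, or both signs occur. If $I$ lies to the left of $I'$, then log-concavity gives $a_I\ge a_{I'}$ and $b_I\le b_{I'}$. Hence $\max\{a_I,b_I\}\ge\min\{a_{I'},b_{I'}\}$ for any two components, in either order. We can thus choose $\tau\in\R$ such that
\[
\max\{a_I,b_I\}\ge\tau\ \text{ if }\ep_I=1,\qquad\min\{a_I,b_I\}\le\tau\ \text{ if }\ep_I=-1.
\]
Then $\sum_I\Delta_I\ge\tau\sum_I\ep_I\mu(R_I)=0$, which proves the lemma.
\end{proof}

\end{document}
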